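\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Rg}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ca}{\mathrm{Cap}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Thin}{\mathrm{Th}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mass}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
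\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf Hausdorff measures and nonlinear capacities for stable super-Brownian motion.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Brownian motion indexed by a $\gamma$-stable tree, $1<\gamma<2$, that is, super-Brownian motion with stable branching. Let $A$ be a compact subset of space-time, $\varphi$ a continuous map and $g$ a gauge function. We prove that the expected $g$-Hausdorff content of the image under $\varphi$ of the part of the graph lying in $A$ is comparable to an explicit nonlinear capacity of $A$. There is no regularity assumption on $A$ or $g$, and no restriction on the dimension $d$. The constant gauge gives back Dynkin's characterisation of polar sets. As an application, if $\gamma'=\gamma/(\gamma-1)$ and $0<a<2\gamma'<d$, the range can meet a compact set $F$ in a set of positive $a$-dimensional Hausdorff measure if and only if $F$ has positive Bessel capacity $C_{2-a/\gamma',\gamma'}$. We also show that, in the critical dimension and above, the trace of the range on a given compact set never has an exact Hausdorff gauge. The main theorem is false for quadratic branching.

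\medskip
\noindent{\bf AMS subject classifications}: Primary 60J68, 28A78. Secondary 31C45, 60G57.\\
{\bf Keywords}: {\it stable trees, super-Brownian motion, Hausdorff measure, Bessel capacity, Wolff potential, polar sets.}
\end{abstract}

\section{Introduction}

Stable trees are the random compact real trees that encode the genealogy of continuous-state branching processes with mechanism $\lambda^\gamma$, $\gamma\in(1,2]$: see Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG02,DLG05}. Running a Brownian motion along the branches of such a tree produces super-Brownian motion with $\gamma$-stable branching. Two kinds of fine properties of this process have been studied, by quite different methods.

The first concerns the sets that are hit. Using the removable singularity theorems of Baras and Pierre \cite{BP1,BP2}, Dynkin \cite{Dy91,Dy92} proved that the polar sets of the range and of the graph are the null sets of suitable Bessel capacities. See also Sheu \cite{Sh} for product sets, and Delmas and Dhersin \cite{DD} for two-sided hitting estimates when $\gamma=2$.

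The second concerns the size of the support and of the range. For $\gamma=2$, their exact Hausdorff gauges were found by Dawson, Iscoe, Le Gall and Perkins \cite{DIP,Pe89,DP,LGP,LG99}. For $\gamma<2$, the dimensions are computed in Delmas \cite{De} and in \cite{DLG05}, and in high dimension He \cite{He} and Duhalde and Duquesne \cite{DuDu} recover the natural measures from neighbourhoods of the support and from a packing measure on the range. Hausdorff measures behave differently. For the trees themselves, Duquesne and Le Gall \cite{DLG06} obtained bounds on the critical gauges, and Duquesne \cite{Du} proved that no regularly varying gauge is exact when $\gamma<2$ and that upper densities obey a series test.

In this paper we show that for $\gamma<2$ the two questions have a common answer. For an arbitrary set $A$ and an arbitrary gauge, a nonlinear capacity of $A$ decides whether the process meets $A$ in a set of positive Hausdorff measure. The closest earlier result of this type that we know is the formula of Khoshnevisan and Xiao \cite{KX} for the Hausdorff \emph{dimension} of $W(E)\cap F$, where $W$ is an ordinary Brownian motion and $E,F$ are arbitrary compact sets.

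\medskip

Let us introduce the objects in the statements. We fix $d\ge1$ and
$$\gamma\in(1,2),\qquad \beta=\gamma-1,\qquad \gamma'=\gamma/\beta .$$
Let $\cT$ be the $\gamma$-stable tree under its excursion measure. We write $h(\sigma)$ for the distance from $\sigma\in\cT$ to the root and $\ell^t$ for the local time measure on the level set $\{h=t\}$. Given $\cT$, let $(Z_\sigma)_{\sigma\in\cT}$ be the $\bR^d$-valued Brownian motion indexed by $\cT$, with value $x$ at the root. We denote by $\bN_x$ the $\sigma$-finite law of the labelled tree $(\cT,Z)$, and by $X_t$ the image of $\ell^t$ under $Z$. The law of $(X_t)$ under $\bN_x$ is the canonical measure of super-Brownian motion. We set
\begin{gather*}
\bG=\{(h(\sigma),Z_\sigma):\sigma\in\cT\},\qquad \Rg(E)=\{Z_\sigma: h(\sigma)\in E\},\\
S_t=\Rg(\{t\}),\qquad \Rg=\Rg([0,\infty)).
\end{gather*}
The compact set $\bG$ is the \emph{graph} of the process, namely the support of the measure $dt\,X_t(dy)$. The set $\Rg$ is its \emph{range}, and for each $t>0$, $S_t$ is $\bN_x$-a.e.\ the \emph{support} of $X_t$.

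Euclidean spaces carry the supremum norm $|\cdot|$, and $B(y,\rho)$ is the open ball. A \emph{gauge} is any non-decreasing function $g:(0,\infty)\to(0,\infty)$. We denote by $\cH_g$ the associated Hausdorff measure and by
$$\cH^\infty_g(F)=\inf\Big\{\sum_i g(\rho_i):\ F\subset\bigcup_i B(y_i,\rho_i)\Big\}$$
the \emph{Hausdorff content}. They have the same null sets.

We equip $\bR\times\bR^d$ with the parabolic distance defined by $\|(t,y)\|=\sqrt{|t|}\vee|y|$. We write $P(w,r)$ for its open balls and we set $\bS=(0,\infty)\times\bR^d$. Let $\varphi:\bS\to\bR^k$ be continuous; the main examples are the projections on space and on time. The \emph{energy} of a finite measure $\mu$ with compact support in $\bS$ is
\begin{equation}\label{energy}
\cE_{g,\varphi}(\mu)=\int\!\mu(dw)\!\int_0^1\!\Big(\sup_{\rho>0}\frac{\mu\big(\{w'\in P(w,r):|\varphi(w')-\varphi(w)|<\rho\}\big)}{r^d\,g(\rho)}\Big)^{\beta}r\,dr ,
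\end{equation}
and the \emph{capacity} of a compact set $A\subset\bS$ is
$$\Ca_{g,\varphi}(A)=\Big(\inf\big\{\cE_{g,\varphi}(\mu):\ \mu\text{ probability measure on }A\big\}\Big)^{-1/\beta}.$$
Our main result is the following.

\begin{theorem}\label{main}
Let $x\in\bR^d$, $k\ge1$, and let $K\subset\bS$ be compact. There is a constant $C$, depending only on $\gamma,d,k,x$ and $K$, such that for every compact set $A\subset K$, every continuous $\varphi:\bS\to\bR^k$ and every gauge $g$,
\begin{equation}\label{maineq}
C^{-1}\,\Ca_{g,\varphi}(A)\;\le\;\bN_x\Big(\cH^\infty_g\big(\varphi(\bG\cap A)\big)\Big)\;\le\;C\,\Ca_{g,\varphi}(A).
\end{equation}
In particular, $\bN_x\big(\cH_g(\varphi(\bG\cap A))>0\big)>0$ if and only if $A$ carries a probability measure of finite energy.
\end{theorem}

\begin{remark}
If $g\equiv1$, the middle term of (\ref{maineq}) is $\bN_x(\bG\cap A\ne\emptyset)$ and (\ref{energy}) is a parabolic Wolff energy. This case is Dynkin's theorem in Wolff's form; our proof uses no result on removable singularities. The gauges $r^a$ show that the essential supremum of the Hausdorff dimension of $\varphi(\bG\cap A)$ is the supremum of the $a>0$ such that $\Ca_{r^a,\varphi}(A)>0$, if there are any.
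\end{remark}

\begin{remark}
Super-Brownian motion started from a non-zero finite measure $X_0$ is the superposition of a Poisson family of labelled trees with intensity $\int X_0(dx)\,\bN_x$. Finitely many of them reach $A$, so the last assertion of Theorem \ref{main} also holds for this process.
\end{remark}

The criterion simplifies for the trace of the support or of the range on a set $F\subset\bR^d$. A compact set $E\subset(0,\infty)$ is \emph{$\alpha$-regular} if it carries a finite measure $\theta$ such that $r^{-\alpha}\theta((t-r,t+r))$ is bounded away from $0$ and $\infty$ for $t\in E$ and $r\in(0,1]$. Points are $0$-regular and intervals are $1$-regular. For such a set $E$ we define the \emph{critical dimension} $D=2\alpha+2/\beta$, and for a finite measure $\lambda$ on $\bR^d$ we set
$$M_r\lambda(y)=\sup_{0<\rho\le r}\frac{\lambda(B(y,\rho))}{g(\rho)},\qquad
\cW_g(\lambda)=\int\!\lambda(dy)\int_0^1\big(r^{D-d}M_r\lambda(y)\big)^\beta\,\frac{dr}{r}.$$
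We write $\cH^a$ for the $a$-dimensional Hausdorff measure and $C_{s,p}$ for the Bessel capacity associated with the Sobolev space of order $s$ and exponent $p$ (see \cite{AH}).

\begin{theorem}\label{product}
Let $E$ be $\alpha$-regular and let $F\subset\bR^d$ be compact.
\begin{description}
\item[(i)] For every gauge $g$, $\bN_x\big(\cH_g(\Rg(E)\cap F)>0\big)>0$ if and only if $F$ carries a probability measure $\lambda$ with $\cW_g(\lambda)<\infty$.
\item[(ii)] If $0\le a<D<d$, then
$$\bN_x\big(\cH^a(\Rg(E)\cap F)>0\big)>0\quad\Longleftrightarrow\quad C_{(D-a)/\gamma',\,\gamma'}(F)>0 .$$
\end{description}
\end{theorem}

For the range, $D=2\gamma'$ and the capacity in (ii) is $C_{2-a/\gamma',\gamma'}$. The case $a=0$ is the classical capacity $C_{2,\gamma'}$ of \cite{BP1,Dy91}, and the Bessel capacities of lower order receive a probabilistic meaning as well.

The next theorem shows that the absence of an exact gauge, found in \cite{Du} for trees and regularly varying gauges, persists on every deterministic piece of the range. For $A\subset\bS$, let $\Rg_A$ be the projection of $\bG\cap A$ on $\bR^d$.

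\begin{theorem}\label{noexact}
Let $A\subset\bS$ be compact. Assume that $d\ge2\gamma'$ or, more generally, that $A\subset E\times\bR^d$ where $E$ is $\alpha$-regular and $d\ge D$. Let $g$ be a gauge such that $\bN_x(\cH_g(\Rg_A)>0)>0$. Then there is a gauge $\tilde g$ with $\lim_{0+}\tilde g/g=0$ and $\bN_x(\cH_{\tilde g}(\Rg_A)>0)>0$. Consequently, $\cH_g$ fails to be $\sigma$-finite on $\Rg_A$ on an event of positive $\bN_x$-measure.
\end{theorem}

For homogeneous sets, the capacity reduces to an integral test. For $g$ a gauge, set $g_k(r)=\inf_{0<\rho\le r}g(\rho)(r/\rho)^k$. This equals $g(r)$ when $g(r)/r^k$ is non-increasing. Consider the condition
\begin{equation}\label{test}
\int_0^1\Big(\frac{r^{D}}{g_k(r)}\Big)^{\beta}\,\frac{dr}{r}<\infty .
\end{equation}

\begin{corollary}\label{tests}
Let $g$ be a gauge with $g(0+)=0$.
\begin{description}
\item[(i)] Let $\Sigma=S_t$ for a fixed $t>0$ and $D=2/\beta$, or $\Sigma=\Rg$ and $D=2\gamma'$. Let $k=d$. If (\ref{test}) fails, then $\cH_g(\Sigma)=0$, $\bN_x$-a.e. If it holds, then $\bN_x$-a.e.\ on $\{\Sigma\neq\emptyset\}$ we have $\cH_g(\Sigma)>0$, and when $d\ge D$, $\cH_g$ is not $\sigma$-finite on $\Sigma$.
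\item[(ii)] Let $y\in\bR^d$. Then $\bN_x\big(\cH_g(\{t>0:y\in S_t\})>0\big)>0$ if and only if (\ref{test}) holds with $k=1$ and $D=\gamma'-d/2$.
\end{description}
\end{corollary}

\begin{remark}
The tests in (i) are the series of \cite{DLG06,Du}, with $r^2$ in the role of the distance in the tree. They are valid in the critical dimension $d=D$: for every $d\ge D$, the gauge $r^D(\log\frac1r)^{1/\beta}(\log\log\frac1r)^u$ gives measure zero if and only if $u\le1/\beta$.
\end{remark}

\begin{remark}
Theorem \ref{main} is false for $\gamma=2$. If $d\ge3$, the gauge $r^2\log\log\frac1r$ gives positive measure to the support \cite{Pe89}, although the integral (\ref{test}) diverges and the corresponding capacity is zero.
\end{remark}

Let us describe the proof of Theorem \ref{main}. The lower bound is a truncated first moment argument based on the spinal decomposition, as in \cite{DLG06,Du}, together with a version of the Hedberg--Wolff inequality \cite{HW}. The upper bound is the main difficulty, since a deterministic measure of finite energy has to be extracted from a random set. We build a Frostman measure on $\bG\cap A$ by merging subtrees from small scales to large ones, and at each step we discard as little mass as possible. Because the branching has heavy tails, the expected mass discarded at a given scale dominates the energy of the mean measure at that scale. These losses telescope.

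The use of maximal flows for Hausdorff measures of random sets goes back to Falconer \cite{Fa}. Our thinning is Edmonds' greedy algorithm \cite{Ed}. The idea of comparing a concave recursion with a nonlinear capacity is due, on trees, to Pemantle and Peres \cite{PP}.

\medskip

Section \ref{detsec} contains deterministic results on maximal functions and energies. Section \ref{treesec} lists the properties of labelled stable trees that we use, and Section \ref{estsec} gives three estimates. The theorems are proved in Section \ref{proofsec}.

\section{Notation, definitions and preliminary results.}

We fix $x$, $K$, $\varphi$ and $g$ as in Theorem \ref{main} and write $\cE=\cE_{g,\varphi}$. We choose $\delta\in(0,1)$ such that the closed $\delta$-neighbourhood $K'$ of $K$ for $\|\cdot\|$ lies in $\bS$, and we let $t_*>0$ be the smallest time coordinate in $K'$. Until the end of Section \ref{uppersec}, the letters $c$ and $C$ denote positive constants depending only on $\gamma,d,k,x,K$, and $\asymp$ means equality up to such constants. The total mass of a measure $\pi$ is $\mass\pi$, and $r_n=2^{-n}$.

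\subsection{Hausdorff contents, maximal functions and energies.}\label{detsec}

A ball of $\bR^k$ can be covered by a bounded number of balls of half its radius. Hence, without any doubling condition, $\cH_g$ and $\cH_g^\infty$ have the same null sets, and this class of sets is invariant under dilations. Since the content is defined with open balls, it is upper semicontinuous on compact sets for the Hausdorff distance. In particular it is measurable, and it is continuous along decreasing sequences of compact sets.

\subparagraph{The overflow of a measure.}
We fix a half-open cube $\Delta_0\subset\bR^k$ containing $\varphi(K')$, with side $l$. We also fix a parameter $\eps\in\{0\}\cup\{2^{-i}l:i\ge0\}$. Let $\cC_\eps$ be the family of the half-open dyadic subcubes of $\Delta_0$ with side at least $\eps$. For a cube $\Delta$, $g(\Delta)$ denotes the value of $g$ at its side length.

In this section, all measures are finite measures on $K'$, and we write $\pi[F]=\pi(\varphi^{-1}(F))$. We say that $\pi$ is \emph{admissible} if $\pi[\Delta]\le g(\Delta)$ for all $\Delta\in\cC_\eps$. In that case,
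\begin{equation}\label{balls}
\pi[B(y,\rho)]\le5^kg(\rho)\qquad\text{for all }y\in\bR^k\text{ and all positive }\rho\ge\eps,
\end{equation}
as one sees by using the largest cubes of $\cC_\eps$ with side at most $\rho$. We introduce the maximal functions
$$M\pi(w)=\sup_{\rho\ge\eps,\,\rho>0}\frac{\pi[B(\varphi(w),\rho)]}{g(\rho)},\qquad
M^\circ\pi(w)=\sup_{\Delta\in\cC_\eps,\ \Delta\ni\varphi(w)}\frac{\pi[\Delta]}{g(\Delta)}\le M\pi(w).$$
The measure $\un_{\{M^\circ\pi\le1\}}\pi$ is always admissible. We define the \emph{overflow} $O(\pi)$ and its average $J(\pi)$ by
$$O(\pi)=\sup\sum_i\big(\pi[\Delta_i]-g(\Delta_i)\big),\qquad J(\pi)=\int_0^\infty O(z\pi)\,\frac{dz}{z^{1+\gamma}},$$
where the supremum is over finite, possibly empty, families of disjoint cubes of $\cC_\eps$. Both functionals are convex and non-decreasing, and $J(z\pi)=z^\gamma J(\pi)$. Therefore, for positive weights with $\sum_i\omega_i\le1$,
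\begin{equation}\label{convex}
J\Big(\sum_{i=1}^q\pi_i\Big)\le\sum_{i=1}^q\omega_i^{-\beta}J(\pi_i),\quad\text{and in particular}\quad J\Big(\sum_{i=1}^q\pi_i\Big)\le q^\beta\sum_{i=1}^qJ(\pi_i).
\end{equation}
The definition also shows that
\begin{equation}\label{discard}
O(\pi)\le\mass\pi-\mass{\pi'}\qquad\text{whenever $\pi'\le\pi$ and $\pi'$ is admissible.}
\end{equation}

\begin{lemma}\label{Jlemma}
\begin{description}
\item[(i)] $J(\pi)\asymp\int(M^\circ\pi)^\beta\,d\pi\asymp\int(M\pi)^\beta\,d\pi$.
\item[(ii)] $J(\pi_1+\dots+\pi_q)\le C\sum_{1\le j\le n\le q}\int(M^\circ\pi_j)^\beta\,d\pi_n$.
\end{description}
\end{lemma}

\begin{proof}
Using the maximal cubes such that $\pi[\Delta]>2g(\Delta)$ for the first inequality, and (\ref{discard}) for the second, we get
$$\tfrac12\,\pi(M^\circ\pi>2)\le O(\pi)\le\pi(M^\circ\pi>1).$$
Applying this to $z\pi$ and integrating gives the first comparison in (i).

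Write $\pi=\pi'+\pi''$ with $\pi'=\un_{\{M^\circ\pi\le1\}}\pi$. If $M\pi(w)>2\cdot5^k$, then by (\ref{balls}) there is a ball $B$ with centre $\varphi(w)$ and radius at most $l$ such that $\pi[B]>2\pi'[B]$, and so $\pi[B]\le2\pi''[B]$. By the Besicovitch covering theorem \cite[Chapter I]{Gu}, countably many of these balls cover all the centres with multiplicity at most $C$. Thus $\pi(M\pi>2\cdot5^k)\le C\pi(M^\circ\pi>1)$. Applying this to $z\pi$ and integrating completes the proof of (i).

For (ii), set $\Pi_n=\pi_1+\dots+\pi_n$ and $\pi'=\sum_n\un_{\{M^\circ\Pi_n\le1\}}\pi_n$. Let $\Delta$ be a cube with $\pi'[\Delta]>0$, and let $n$ be the last index whose term charges $\varphi^{-1}(\Delta)$. Then $\pi'[\Delta]\le\Pi_n[\Delta]\le g(\Delta)$. So $\pi'$ is admissible, and $O(\Pi_q)\le\sum_n\pi_n(M^\circ\Pi_n>1)$ by (\ref{discard}). We apply this to the measures $z\pi_n$, integrate, and use $(M^\circ\Pi_n)^\beta\le\sum_{j\le n}(M^\circ\pi_j)^\beta$.
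\end{proof}

\subparagraph{Thinning.}
Let $\eps>0$ and let $\cA=\{w_1,\dots,w_q\}\subset K'$. A cube $\Delta\in\cC_\eps$ is \emph{saturated} by an admissible measure $\nu$ if $\nu[\Delta]=g(\Delta)$. Let $\Sat(\nu)$ be the union of the saturated cubes.

Given a measure $\pi$ on $\cA$, we define a measure $\Thin(\pi)$ on $\cA$ as follows. For $i=1,\dots,q$ in turn, we give to $w_i$ the largest mass, not exceeding $\pi(\{w_i\})$, for which the measure built so far is admissible. Then $\Thin(\pi)$ is admissible, depends continuously on $\pi$, and $\Thin(\pi)\le\pi$. If $\Thin(\pi)(\{w\})<\pi(\{w\})$, then $\varphi(w)\in\Sat(\Thin(\pi))$.

\begin{lemma}\label{thin}
If $\nu'\le\pi$ is admissible, then $\Sat(\nu')\subset\Sat(\Thin(\pi))$.
\end{lemma}

\begin{proof}
Set $\nu=\Thin(\pi)$. Suppose that a cube $\Delta$ is saturated by $\nu'$ and is not contained in any cube saturated by $\nu$. Let $\Delta_1,\Delta_2,\dots$ be the maximal subcubes of $\Delta$ saturated by $\nu$. Then $\nu[\Delta_i]=g(\Delta_i)\ge\nu'[\Delta_i]$. If $\varphi(w)\in\Delta\setminus\bigcup_i\Delta_i$, then $\varphi(w)\notin\Sat(\nu)$, and so $\nu(\{w\})=\pi(\{w\})\ge\nu'(\{w\})$. Summing, $\nu[\Delta]\ge\nu'[\Delta]=g(\Delta)$, which is a contradiction.
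\end{proof}

\subparagraph{The energy at a given scale.}
For $n\ge0$, let $\cI_n$ be the set of intervals $[jr_n^2,(j+1)r_n^2)$, $j\in\mathbb Z$. Let $\cR_n$ be the set of boxes $R=I\times Q$, where $I\in\cI_n$ and $Q$ is a half-open dyadic cube of $\bR^d$ with side $r_n$. We set
$$e_n(\mu)=r_n^{2-d\beta}\sum_{R\in\cR_n}J(\un_R\mu),\qquad \cE_r(\mu)=\int\big(M(\un_{P(w,r)}\mu)(w)\big)^\beta\,\mu(dw).$$
If $\eps=0$, then $\cE(\mu)=\int_0^1r^{1-d\beta}\cE_r(\mu)\,dr$. The functional $e_n$ is non-decreasing, homogeneous of degree $\gamma$, and satisfies (\ref{convex}).

\begin{lemma}\label{dyadic}
We have $e_n\le16\,e_{n+1}$ and $J\le Ce_0$. For $r_{n+1}\le r\le r_n$,
$$c\,e_{n+1}(\mu)\le r^{2-d\beta}\cE_r(\mu)\le C\,e_n(\mu).$$
If $\eps=0$, then $\cE(\mu)\asymp\sum_{n\ge0}e_n(\mu)$.
\end{lemma}

\begin{proof}
A box of $\cR_n$ is the union of $2^{d+2}$ boxes of $\cR_{n+1}$, so (\ref{convex}) gives $e_n\le4^\gamma e_{n+1}$. Similarly $J\le Ce_0$, because $K'$ meets at most $C$ boxes of $\cR_0$. The ball $P(w,r)$ contains the box of $\cR_{n+1}$ containing $w$. It is contained in the union of the $3^{d+1}$ boxes of $\cR_n$ equal or adjacent to the one containing $w$. The bounds on $\cE_r$ now follow from Lemma \ref{Jlemma} (i) and (\ref{convex}), and they imply the last assertion.
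\end{proof}

\subsection{Stable trees and super-Brownian motion.}\label{treesec}

The facts recalled here are taken from \cite[Chapter 4]{DLG02} and \cite[Sections 4 and 6]{DLG05}. Let $p_t$ be the Brownian transition density and set $p(t,y)=p_t(y)\un_{\{t>0\}}$. Under $\bN_y$, the tree $\cT$ is compact and $Z$ is continuous. The total height $\Gamma=\Gamma(\cT)=\max h$ satisfies
\begin{equation}\label{height}
\bN_y(\Gamma\ge t)=\bN_y(\Gamma>t)=\bN_y(X_t\ne0)=(\beta t)^{-1/\beta}.
\end{equation}
For a bounded measurable $f\ge0$, we have $\bN_y(X_t(f))=p_t*f(y)$, and the function $V_tf(y)=\bN_y(1-e^{-X_t(f)})$ solves
\begin{equation}\label{loglaplace}
V_tf+\int_0^tp_{t-s}*(V_sf)^\gamma\,ds=p_t*f .
\end{equation}
For a constant function $f=\lambda$, this gives $V_t\lambda=(\beta t+\lambda^{-\beta})^{-1/\beta}$.

\subparagraph{Scaling.}
If distances in the tree are multiplied by $r^2$ and labels by $r$, then local times are multiplied by $r^{2/\beta}$ and $\bN_0$ is mapped to $r^{2/\beta}\bN_0$.

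\subparagraph{The branching property.}
Let $\Sub_t(\cT)$ be the family of the closures of the connected components of $\{h>t\}$. Each of them is a labelled tree, rooted at its lowest point. Let $\mathcal F_t$ be the sigma-field generated by the labelled tree below level $t$; the measure $X_t$ is $\mathcal F_t$-measurable. Under $\bN_y(\,\cdot\mid\Gamma>t)$ and given $\mathcal F_t$, the family $\Sub_t(\cT)$ is Poisson with intensity $\int X_t(dy')\,\bN_{y'}$ (\cite[Proposition 4.2.3]{DLG02}, \cite[Theorem 4.2]{DLG05}).

Let $\Psi\ge0$ be a functional of labelled trees and set $u(y)=\bN_y(\Psi)$. It follows that for $0<s<t$,
\begin{equation}\label{firstmoment}
\bN_y\Big(\sum_{T\in\Sub_t(\cT)}\!\!\Psi(T)\Big)=p_t*u(y),\qquad
\bN_y\Big(\sum_{T\in\Sub_t(\cT)}\!\!\Psi(T)\,\Big|\,\mathcal F_s\Big)=X_s(p_{t-s}*u),
\end{equation}
where the conditional expectation is taken on $\{\Gamma>s\}$.

\subparagraph{The spinal decomposition.}
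Set $\bM(dt,dy)=dt\,X_t(dy)$. Under $\bN_x$, the mean of $\bM$ is $p(w-(0,x))\,dw$. For $v=(s,y)\in\bS$ and $z>0$, let $\mathbf P_{v,z}$ be the law of the measure $\bM$ of a super-Brownian motion started at time $s$ from $z\delta_y$. Its mean is $z\,p(w-v)\,dw$.

Let $\xi$ be a Brownian motion started at $x$. Let $(t_j,z_j)$ be the times and sizes of the jumps of an independent subordinator with Laplace exponent $\gamma\lambda^\beta$. They form a Poisson point measure with intensity $c_\gamma z^{-\gamma}\,dt\,dz$, for a constant $c_\gamma$. Given these variables, let the $\bM_j$ be independent with laws $\mathbf P_{(t_j,\xi_{t_j}),z_j}$. Then, for measurable $\Psi\ge0$,
\begin{equation}\label{spine}
\bN_x\Big(\int\bM(dw)\,\Psi(w,\bM)\Big)=\int_0^\infty dt\;\bE\Big[\Psi\Big((t,\xi_t),\sum_{j:\,t_j\le t}\bM_j\Big)\Big].
\end{equation}
This is the decomposition of $\cT$ along the ancestral line of a vertex chosen according to $\ell^t$ (\cite[Lemma 3.4]{DLG05}, see also \cite[Section 2.2]{Du}), integrated in $t$, with Brownian labels added to the ancestral line and to the grafted subtrees.

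\subsection{Estimates.}\label{estsec}

The first lemma expresses that the branching has heavy tails.

\begin{lemma}\label{tail}
Let $r>0$ and let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and zero on $[0,r^{2/\beta}]$. Then, for every $y\in\bR^d$,
$$\bN_y\Big(\Phi\big(X_{r^2/2}(B(y,r))\big)\Big)\ge c\,r^2\int_0^\infty\Phi(z)\,\frac{dz}{z^{1+\gamma}}.$$
\end{lemma}

\begin{proof}
We may take $y=0$. Let $f=\un_{B(0,1)}$ and $Y=X_{1/2}(f)$. As $\lambda\downarrow0$, $V_s(\lambda f)/\lambda$ increases to $p_s*f$. Hence, by (\ref{loglaplace}),
$$\lim_{\lambda\downarrow0}\lambda^{-\gamma}\,\bN_0\big(e^{-\lambda Y}-1+\lambda Y\big)=\int_0^{1/2}p_{1/2-s}*(p_s*f)^\gamma(0)\,ds\in(0,\infty).$$
Since $1<\gamma<2$, the Tauberian theorem of Bingham and Doney \cite[Theorem 8.1.6]{BGT}, applied under $\bN_0(\,\cdot\mid\Gamma>1/2)$, shows that $z^\gamma\bN_0(Y>z)$ has a positive limit at infinity. So $\bN_0(Y>z)\ge cz^{-\gamma}$ for $z\ge1$. By scaling,
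$$\bN_0\big(X_{r^2/2}(B(0,r))>z\big)\ge c\,r^2z^{-\gamma},\qquad z\ge r^{2/\beta}.$$
It remains to integrate with respect to $d\Phi(z)$.
\end{proof}

In the next two lemmas, $\eps=0$. The first one bounds the maximal function of a random measure in terms of its mean only.

\begin{lemma}\label{weak}
Let $\pi$ be a finite measure on $K'$. For $z>0$, let $\nu_z$ be a random measure with mean $z\pi$, whose law depends measurably on $z$. Then
$$\int_0^\infty\bE\Big[\int(1\wedge M^\circ\nu_z)\,d\pi\Big]\,\frac{dz}{z^{\gamma}}\le C\,J(\pi).$$
\end{lemma}

\begin{proof}
Let $u\in(0,1)$ and $\Omega_j=\{M^\circ\pi>2^j\}$, $j\in\mathbb Z$. The set $\{M^\circ\nu_z>u\}$ is the disjoint union of the sets $\varphi^{-1}(\Delta)$, where $\Delta$ runs over the maximal cubes such that $\nu_z[\Delta]>ug(\Delta)$. If such a cube satisfies $2^j<\pi[\Delta]/g(\Delta)\le2^{j+1}$, then $\varphi^{-1}(\Delta)\cap K'\subset\Omega_j$ and $\pi[\Delta]\le2^{j+1}\nu_z[\Delta]/u$. The total contribution of these cubes is thus at most $\pi(\Omega_j)\wedge(2^{j+1}\nu_z(\Omega_j)/u)$. Therefore
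$$\bE\big[\pi(M^\circ\nu_z>u)\big]\le\sum_{j\in\mathbb Z}\pi(\Omega_j)\,\big(1\wedge(2^{j+1}z/u)\big).$$
We integrate with respect to $z^{-\gamma}dz\,du$ on $(0,\infty)\times(0,1)$. Since $0<\beta<1$, we obtain at most $C\sum_j2^{j\beta}\pi(\Omega_j)\le C\int(M^\circ\pi)^\beta d\pi$, and Lemma \ref{Jlemma} (i) concludes.
\end{proof}

For $\eta\in(0,\delta]$, let $\chi_\eta$ be the uniform probability density on $P(0,\eta)$, and let $p^\eta=\chi_\eta*p$ be the convolution in space-time. We have $p(w)\le C\|w\|^{-d}$ and $\int_{P(0,3\eta)}p\le9\eta^2$. Treating separately the cases $\|w\|\ge2\eta$ and $\|w\|<2\eta$, we get
\begin{equation}\label{kernel}
p^\eta(w)\le C\,(\|w\|\vee\eta)^{-d}.
\end{equation}
The following lemma is our version of the Hedberg--Wolff inequality.

\begin{lemma}\label{wolff}
Let $\mu$ be a finite measure on $K$ and set $\pi_v(dw)=p^\eta(w-v)\,\mu(dw)$. Then
$$\int_{\bS}p(v-(0,x))\,J(\pi_v)\,dv\le C\,\cE(\mu).$$
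\end{lemma}

\begin{proof}
By Lemma \ref{dyadic}, $J(\mu)\le C\cE(\mu)$. If $v\notin K'$, then $\pi_v\le C\mu$ by (\ref{kernel}). Moreover $\pi_v=0$ when the time coordinate of $v$ exceeds a constant. So the integral over $\bS\setminus K'$ is at most $CJ(\mu)$.

On $K'$, the function $p(\cdot-(0,x))$ is bounded. Choose $q\ge2$ with $r_q\le\eta$ and set $\pi_{v,n}=r_n^{-d}\un_{P(v,r_n)}\mu$. By (\ref{kernel}), $\pi_v\le C\mu+C\sum_{n=2}^q\pi_{v,n}$. By (\ref{convex}) and Lemma \ref{Jlemma} (ii), it is enough to bound
$$\sum_{2\le j\le n}\int dv\int(M^\circ\pi_{v,j})^\beta\,d\pi_{v,n}.$$
If $w\in P(v,r_n)$ and $j\le n$, then $P(v,r_j)\subset P(w,2r_j)$. For a given $w$, the set of such $v$ has Lebesgue measure $Cr_n^{d+2}$. The sum is therefore at most
$$C\sum_{2\le j\le n}r_n^2\,r_j^{-d\beta}\,\cE_{2r_j}(\mu)\le C\sum_{j\ge2}r_j^{2-d\beta}\,\cE_{2r_j}(\mu)\le C\,\cE(\mu),$$
by Lemma \ref{dyadic}.
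\end{proof}

\section{Proofs of the main results.}\label{proofsec}

Let $A\subset K$ be compact and non-empty. We set
$$\mathfrak h=\bN_x\big(\cH_g^\infty(\varphi(\bG\cap A))\big).$$
This is finite, since it is at most $g(l)\,\bN_x(\Gamma\ge t_*)$.

\subsection{Proof of Theorem \ref{main}: the lower bound.}

Here $\eps=0$. Let $\mu$ be a finite measure on $A$ and let $\eta\in(0,\delta]$. For a finite measure $\bM$ on space-time, set
$$\Xi(\bM)(dw)=\Big(\int\chi_\eta(w-w')\,\bM(dw')\Big)\,\mu(dw).$$
Under $\bN_x$, the measure $\nu=\Xi(\bM)$ is carried by the compact set $A_\eta$ of the points of $A$ within distance $\eta$ of $\bG$. Since $p(\cdot-(0,x))\ge c$ on $K'$,
\begin{equation}\label{meannu}
\bN_x(\mass\nu)=\int p^\eta(w-(0,x))\,\mu(dw)\ge c\,\mass\mu .
\end{equation}

The map $\Xi$ is additive and $M^\circ$ is subadditive. We apply (\ref{spine}), then the first moment formula for the Poisson points $(t_j,z_j)$ and the Markov property of $\xi$ at time $t_j$. This gives
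\begin{align*}
\bN_x\big(\nu(M^\circ\nu>1)\big)
&\le\int\!\mu(dw)\!\int_0^\infty\!\! dt\;\bE\Big[\chi_\eta\big(w-(t,\xi_t)\big)\sum_{j:\,t_j\le t}1\wedge M^\circ\Xi(\bM_j)(w)\Big]\\
&=c_\gamma\int_{\bS}dv\,p(v-(0,x))\int_0^\infty\frac{dz}{z^\gamma}\;\bE_{v,z}\Big[\int\big(1\wedge M^\circ\Xi(\bM)\big)\,d\pi_v\Big],
\end{align*}
where $\pi_v$ is as in Lemma \ref{wolff}. Under $\mathbf P_{v,z}$, the mean of $\Xi(\bM)$ is $z\pi_v$. Lemmas \ref{weak} and \ref{wolff} thus yield
\begin{equation}\label{badnu}
\bN_x\big(\nu(M^\circ\nu>1)\big)\le C\,\cE(\mu).
\end{equation}

The measure $\un_{\{M^\circ\nu\le1\}}\nu$ is admissible and is carried by $A_\eta$. By (\ref{balls}), its mass is at most $5^k\cH_g^\infty(\varphi(A_\eta))$. So (\ref{meannu}) and (\ref{badnu}) give
$$\bN_x\big(\cH_g^\infty(\varphi(A_\eta))\big)\ge c\,\mass\mu-C\,\cE(\mu).$$
As $\eta\downarrow0$, the compact sets $\varphi(A_\eta)$ decrease to $\varphi(\bG\cap A)$, and their contents are bounded by $g(l)\un_{\{\Gamma\ge t_*\}}$. By dominated convergence, $\mathfrak h\ge c\mass\mu-C\cE(\mu)$.

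Now let $\bar\mu$ be a probability measure on $A$ with finite energy. Taking $\mu=z\bar\mu$, we get $\mathfrak h\ge cz-Cz^\gamma\cE(\bar\mu)$ for all $z>0$. Optimising in $z$ gives $\mathfrak h\ge c\,\cE(\bar\mu)^{-1/\beta}$, which is the first inequality in (\ref{maineq}). \qed

\subsection{Proof of Theorem \ref{main}: the upper bound.}\label{uppersec}

We assume that $\mathfrak h>0$ and we construct a probability measure on $A$ with energy at most $C\mathfrak h^{-\beta}$.

Fix $\eps=2^{-i}l$ for some $i\ge0$. Choose $\eta\in(0,\delta\wedge\eps]$ such that $|\varphi(w)-\varphi(w')|<\eps$ whenever $w,w'\in K'$ and $\|w-w'\|\le\eta$. Let $n_0\ge0$ be the least integer with $3r_{n_0}^2\le t_*$, and let $N>n_0$. Let $\cA\subset K'$ be the finite set of the lower corners of boxes of $\cR_N$ that lie within distance $\eta$ of $A$. We write $w=(t_w,y_w)$ for its points, and $\pi(w)$ for $\pi(\{w\})$. The constants below do not depend on $\eps$ or $N$.

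\subparagraph{Step 1: a Frostman measure built along the genealogy.}
For $I\in\cI_n$, set $a(I)=\inf I-r_n^2$. If $I'\in\cI_{n+1}$ is one of the four subintervals of $I$, then
\begin{equation}\label{lag}
\tfrac34r_n^2\le a(I')-a(I)\le\tfrac32r_n^2 .
\end{equation}
For $n_0\le n\le N$, $I\in\cI_n$ and a labelled tree $T$, we define an admissible measure $\nu_I(T)$ on $\cA\cap(I\times\bR^d)$. One should think of the root of $T$ as being placed at time $a(I)$. The definition is by downward induction on $n$.

Let $n=N$. Let $Q$ be the dyadic cube of side $r_N$ containing the label of the root of $T$, and let $w$ be the lower corner of $I\times Q$. We set $\nu_I(T)=g(\eps)\delta_w$ if $w\in\cA$ and $\Gamma(T)\ge r_N^2$, and $\nu_I(T)=0$ otherwise. For $n<N$, we set
$$\pi_I(T)=\sum_{I'\in\cI_{n+1},\,I'\subset I}\ \ \sum_{T'\in\Sub_{a(I')-a(I)}(T)}\nu_{I'}(T'),\qquad \nu_I(T)=\Thin(\pi_I(T)).$$
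By induction, $\nu_I(T)=0$ unless $\Gamma(T)\ge r_n^2$. In particular the sum has finitely many non-zero terms. By (\ref{height}) and admissibility,
\begin{equation}\label{apriori}
\bN_y\big(\nu_I[\Delta]\big)\le C\,r_n^{-2/\beta}g(\Delta),\qquad I\in\cI_n,\ \Delta\in\cC_\eps,\ y\in\bR^d .
\end{equation}

For $w\in\cA$, let $I_n(w)$ be the interval of $\cI_n$ containing $t_w$, and set
$$u_n(y,w)=\bN_y\big(\nu_{I_n(w)}(w)\big),\qquad \mu_n(w)=\int_{\bR^d}u_n(y,w)\,dy .$$
Let $\tau_n(w)=a(I_{n+1}(w))-a(I_n(w))$. By (\ref{firstmoment}), for $n<N$,
\begin{equation}\label{recursion}
u_n(y,w)\le\bN_y\big(\pi_{I_n(w)}(w)\big)=\big(p_{\tau_n(w)}*u_{n+1}(\cdot,w)\big)(y).
\end{equation}
The function $u_N(\cdot,w)$ is bounded and vanishes outside $B(y_w,r_N)$. Thus the $\mu_n$ are deterministic finite measures on $\cA$, and $\mu_{n_0}\le\mu_{n_0+1}\le\dots\le\mu_N$. We claim that
\begin{equation}\label{claim1}
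\mathfrak h\le C\liminf_{N\to\infty}\,\mass{\mu_{n_0}},
\end{equation}
and that for every $N$,
\begin{equation}\label{claim2}
\sum_{n=n_0}^{N-1}e_n(\mu_{n_0})\le C\,\mass{\mu_{n_0}} .
\end{equation}

\subparagraph{Step 2: proof of (\ref{claim1}).}
We work under $\bN_x$. Consider the pairs $(I,T)$ where $I\in\cI_{n_0}$ contains the time coordinate of a point of $\cA$, and $T\in\Sub_{a(I)}(\cT)$. For such an interval, $a(I)\ge r_{n_0}^2$. Let $\Sigma_N$ be the sum of the masses $\mass{\nu_I(T)}$ over these pairs. By (\ref{firstmoment}), $\bN_x(\Sigma_N)\le C\mass{\mu_{n_0}}$.

Let $\sigma\in\cT$ be such that $w'=(h(\sigma),Z_\sigma)\in A$. For $n_0\le n\le N$, let $I_n\in\cI_n$ contain $h(\sigma)$, and let $T_n\in\Sub_{a(I_n)}(\cT)$ contain $\sigma$. Then $\Gamma(T_N)\ge r_N^2$, and the root of $T_N$ is within distance $2r_N^2$ of $\sigma$. Since $Z$ is uniformly continuous, if $N$ exceeds a random integer that does not depend on $\sigma$, the corner $w$ associated with $(I_N,T_N)$ satisfies $\|w-w'\|\le\eta$. Then $w\in\cA$ and $|\varphi(w)-\varphi(w')|<\eps$. Moreover $\nu_{I_N}(T_N)=g(\eps)\delta_w$ saturates the cube of side $\eps$ containing $\varphi(w)$. As $\nu_{I_{n+1}}(T_{n+1})\le\pi_{I_n}(T_n)$, Lemma \ref{thin} shows by induction that $\varphi(w)\in\Sat(\nu_{I_{n_0}}(T_{n_0}))$.

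So for $N$ large, every point of $\varphi(\bG\cap A)$ is at distance less than $\eps$ from a maximal saturated cube of one of the measures $\nu_I(T)$ appearing in $\Sigma_N$. The sum of $g(\Delta)$ over all these cubes is at most $\Sigma_N$. The $\eps$-neighbourhood of each of them is covered by $3^k$ balls whose radius is its side. Thus $\cH_g^\infty(\varphi(\bG\cap A))\le3^k\Sigma_N$ for $N$ large, and Fatou's lemma gives (\ref{claim1}).

\subparagraph{Step 3: good scales.}
The thinning could favour mass that comes from distant ancestors. We show that this does not happen at a scale $n$ such that $\mu_j(w)$ grows at most geometrically for $j\ge n$. Set $\Lambda=2^{24/\beta}$, and say that $n$ is \emph{good} for $w$ if
$$\mu_j(w)\le\Lambda^{j-n}\mu_n(w),\qquad n\le j\le N .$$
Fix $b\ge1$ such that $2d\sum_{i\ge0}\Lambda^{i+1}\exp(-b^22^i/3)\le1/2$, and set
$$\mu_n^{\loc}(w)=\int_{|y-y_w|\le5br_n}u_n(y,w)\,dy .$$
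Then
\begin{equation}\label{local}
\mu_n^{\loc}(w)\ge\tfrac12\,\mu_n(w)\qquad\text{if $n$ is good for $w$.}
\end{equation}
Indeed, let $f_j(\rho)=\int_{|y-y_w|>\rho}u_j(y,w)\,dy$. By (\ref{recursion}), (\ref{lag}) and the Gaussian tail bound,
$$f_j(\rho+\rho')\le f_{j+1}(\rho)+2d\,\mu_{j+1}(w)\exp\big(-\rho'^2/(3r_j^2)\big).$$
We use this for $j=n,\dots,N-1$ with $\rho'=b\,r_n2^{-(j-n)/2}$. The sum of these increments is at most $4br_n$, and $f_N(r_N)=0$. Therefore
$$f_n(5br_n)\le2d\sum_{j=n}^{N-1}\mu_{j+1}(w)\exp(-b^22^{j-n}/3)\le\tfrac12\,\mu_n(w),$$
which is (\ref{local}).

\subparagraph{Step 4: the discarded mass dominates the energy.}
We prove that for $n_0\le n<N$ and every $U\subset\cA$,
\begin{equation}\label{loss}
e_n(\un_U\mu_{n+1}^{\loc})\le C\,\big(\mu_{n+1}(U)-\mu_n(U)\big).
\end{equation}
Fix $R=I\times Q\in\cR_n$ and $y\in Q$, and set $\kappa=r_n^{-d}\,\un_{U\cap R}\,\mu_{n+1}^{\loc}$. We work under $\bN_y$ and write $Y=X_{r_n^2/2}(B(y,r_n))$.

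Let $w\in\cA\cap R$. By (\ref{lag}), $\tau_n(w)-r_n^2/2\in[r_n^2/4,r_n^2]$. The heat kernel at this time is therefore at least $cr_n^{-d}$ between any point of $B(y,r_n)$ and any point within distance $5br_{n+1}$ of $y_w$. The second formula in (\ref{firstmoment}) then gives, on $\{\Gamma>r_n^2/2\}$,
\begin{equation}\label{condmean}
\bN_y\big(\un_U\pi_I\,\big|\,\mathcal F_{r_n^2/2}\big)\ge c_1Y\kappa ,
\end{equation}
for a constant $c_1>0$ which we are free to decrease. Next, let $Q^+$ be the $5br_{n+1}$-neighbourhood of $Q$. For every $\Delta\in\cC_\eps$, (\ref{apriori}) gives
$$\kappa[\Delta]\le r_n^{-d}\sum_{I'\in\cI_{n+1},\,I'\subset I}\int_{Q^+}\bN_{y'}\big(\nu_{I'}[\Delta]\big)\,dy'\le C\,r_n^{-2/\beta}g(\Delta).$$
So, for a small enough constant $c_1$, the function $\Phi(z)=O(c_1z\kappa)$ vanishes on $[0,r_n^{2/\beta}]$. It is also continuous and non-decreasing.

The measure $\un_U\nu_I$ is admissible and is smaller than $\un_U\pi_I$. We apply in turn (\ref{discard}), Jensen's inequality for the convex non-decreasing functional $O$ together with (\ref{condmean}), and Lemma \ref{tail}:
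$$\bN_y\big(\pi_I(U)-\nu_I(U)\big)\ge\bN_y\big(O(\un_U\pi_I)\big)\ge\bN_y\big(\Phi(Y)\big)\ge c\,r_n^2\,J(\kappa).$$
We integrate over $y\in Q$ and sum over $R\in\cR_n$. By (\ref{recursion}), the left side becomes $\mu_{n+1}(U)-\mu_n(U)$. The right side becomes
$$c\,r_n^{d+2-d\gamma}\sum_{R\in\cR_n}J(\un_{U\cap R}\,\mu^{\loc}_{n+1})=c\,e_n(\un_U\mu_{n+1}^{\loc}).$$
This proves (\ref{loss}).

\subparagraph{Step 5: proof of (\ref{claim2}).}
Write $\mu=\mu_{n_0}$. In this step we only consider the points $w$ with $\mu(w)>0$. Set $L_n(w)=\mu_n(w)/\mu(w)$, so that $1=L_{n_0}\le L_{n_0+1}\le\dots\le L_N$.

Fix $n\in\{n_0,\dots,N-1\}$. For each $w$, let $m(w)$ be the least index that maximises $\Lambda^{-m}\mu_m(w)$ over $m\in\{n+1,\dots,N\}$. Then $m(w)$ is good for $w$, and $L_{m(w)}(w)\ge\Lambda^{m(w)-n-1}$. We partition the points into the sets
$$U_{i,j}=\big\{w:\ m(w)=n+i+1,\ \ 2^j\le L_{n+i+1}(w)<2^{j+1}\big\},\qquad i,j\ge0 .$$
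If $U_{i,j}$ is not empty, then $\Lambda^i<2^{j+1}$, that is, $64^i<2^{(j+1)\beta/4}$. On $U_{i,j}$, (\ref{local}) gives $\mu\le2^{-j}\mu_{n+i+1}\le2^{1-j}\mu_{n+i+1}^{\loc}$. By Lemma \ref{dyadic} and by (\ref{loss}) at scale $n+i$,
$$e_n(\un_{U_{i,j}}\mu)\le16^i\,e_{n+i}(\un_{U_{i,j}}\mu)\le C\,16^i\,2^{-j\gamma}\int_{U_{i,j}}(L_{n+i+1}-L_{n+i})\,d\mu .$$
We sum these bounds by means of (\ref{convex}), with the weights $\omega_{i,j}=c\,2^{-i-j/4}$. For non-empty $U_{i,j}$,
$$\omega_{i,j}^{-\beta}\,16^i\,2^{-j\gamma}\le C\,2^{-i}\,64^i\,2^{j\beta/4-j\gamma}\le C\,2^{-i}\,2^{-j(1+\beta/2)}.$$
Consequently,
$$e_n(\mu)\le C\sum_{i=0}^{N-n-1}2^{-i}\int\frac{L_{n+i+1}-L_{n+i}}{L_{n+i+1}^{1+\beta/2}}\,d\mu .$$
For each $w$ we have
$$\sum_{m=n_0}^{N-1}\frac{L_{m+1}(w)-L_m(w)}{L_{m+1}(w)^{1+\beta/2}}\le\int_1^\infty\frac{du}{u^{1+\beta/2}}=\frac2\beta .$$
Summing over $n$ gives (\ref{claim2}).

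\subparagraph{Step 6: conclusion.}
We now let $\eps$ vary, and we write $\cE_r^\eps$ for $\cE_r$. By (\ref{claim1}), for each $\eps$ we can choose $N=N(\eps)\ge1/\eps$ such that $\mass{\mu_{n_0}}\ge c\,\mathfrak h$. Let $\bar\mu_\eps=\mu_{n_0}/\mass{\mu_{n_0}}$. By (\ref{claim2}) and Lemma \ref{dyadic}, which also takes care of the scales $n<n_0$,
$$\int_{r_{N(\eps)}}^1r^{1-d\beta}\,\cE_r^\eps(\bar\mu_\eps)\,dr\le C\,\mass{\mu_{n_0}}^{-\beta}\le C\,\mathfrak h^{-\beta}.$$
Along a sequence $\eps\to0$, the measures $\bar\mu_\eps$ converge weakly to a probability measure $\bar\mu$. It is carried by $A$, because $\eta\le\eps$.

Fix $\eps_0>0$ and $r>0$. As $\varphi$ is continuous and the balls are open, the mass $\mu(\{w'\in P(w,r):|\varphi(w')-\varphi(w)|<\rho\})$ is lower semicontinuous in the pair $(\mu,w)$. Hence $\cE_r^{\eps_0}$ is lower semicontinuous for the weak topology. Also $\cE_r^{\eps_0}\le\cE_r^\eps$ when $\eps\le\eps_0$. By Fatou's lemma,
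$$\int_0^1r^{1-d\beta}\,\cE_r^{\eps_0}(\bar\mu)\,dr\le C\,\mathfrak h^{-\beta}.$$
Letting $\eps_0\downarrow0$, monotone convergence gives $\cE(\bar\mu)\le C\mathfrak h^{-\beta}$. Thus $\mathfrak h\le C\,\Ca_{g,\varphi}(A)$, and the proof of Theorem \ref{main} is complete. \qed

\subsection{Proofs of Theorem \ref{product} and of Theorem \ref{noexact}.}

In this section $\varphi(t,y)=y$ and $\eps=0$, and the constants may depend on $E$ and on the other data.

\begin{lemma}\label{marginal}
Let $E$ be $\alpha$-regular, with associated measure $\theta$.
\begin{description}
\item[(i)] For every compactly supported finite measure $\lambda$ on $\bR^d$, $\cE(\theta\otimes\lambda)\le C\,\cW_g(\lambda)$.
\item[(ii)] If $\mu$ is a compactly supported finite measure on $E\times\bR^d$ with spatial marginal $\lambda$, then $\cW_g(\lambda)\le C\,\cE(\mu)$.
\end{description}
\end{lemma}

\begin{proof}
For $\mu=\theta\otimes\lambda$ and $w=(t,y)$, the supremum in (\ref{energy}) equals
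$$r^{-d}\,\theta\big((t-r^2,t+r^2)\big)\,M_r\lambda(y)\le C\,r^{2\alpha-d}M_r\lambda(y).$$
Since $D\beta=2\alpha\beta+2$, this gives (i).

For (ii), let $r_{n+1}<r\le r_n$. A ball of radius at most $r$ centred in a dyadic cube $Q$ of side $r_n$ is covered by $Q$ and its neighbours. By Lemma \ref{Jlemma} (i) and (\ref{convex}),
$$\int(M_r\lambda)^\beta\,d\lambda\le C\sum_QJ(\un_{\bR\times Q}\,\mu)\le C\,r_n^{-2\alpha\beta}\sum_{R\in\cR_n}J(\un_R\mu),$$
because $E$ meets at most $Cr_n^{-2\alpha}$ intervals of $\cI_n$. Hence $r^{(D-d)\beta}\int(M_r\lambda)^\beta d\lambda\le Ce_n(\mu)$, and we conclude by Lemma \ref{dyadic}.
\end{proof}

\subparagraph{Proof of Theorem \ref{product}.}
Since $\Rg(E)\cap F=\varphi(\bG\cap(E\times F))$, point (i) follows from Theorem \ref{main} and Lemma \ref{marginal}.

For (ii), take $g(r)=r^a$ and set $m_j(y)=r_j^{-a}\lambda(B(y,r_j))$. For $r_{n+1}<r\le r_n$,
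$$m_{n+1}(y)^\beta\le\big(M_r\lambda(y)\big)^\beta\le C\sum_{j\ge n}m_j(y)^\beta .$$
As $D<d$, we have $\sum_{n\le j}r_n^{(D-d)\beta}\le Cr_j^{(D-d)\beta}$. So $\cW_g(\lambda)$ is finite if and only if
$$\int\lambda(dy)\int_0^1\Big(\frac{\lambda(B(y,r))}{r^{d-(D-a)}}\Big)^\beta\,\frac{dr}r<\infty .$$
We now use the Hedberg--Wolff theorem (\cite{HW}, \cite[Theorems 2.2.7 and 4.5.2]{AH}). It states that for $p>1$ and $0<sp\le d$, a compact set $F$ satisfies $C_{s,p}(F)>0$ if and only if it carries a probability measure $\lambda$ with
$$\int\lambda(dy)\int_0^1\big(r^{sp-d}\lambda(B(y,r))\big)^{1/(p-1)}\,\frac{dr}r<\infty .$$
We apply it with $p=\gamma'$ and $sp=D-a$, noting that $1/(\gamma'-1)=\beta$. \qed

\subparagraph{Proof of Theorem \ref{noexact}.}
The case $d\ge2\gamma'$ is the case where $E$ is an interval. By Theorem \ref{main}, $A$ carries a probability measure $\mu$ of finite energy. By Lemma \ref{marginal} (ii), its spatial marginal $\lambda$ satisfies $\cW_g(\lambda)<\infty$. Since $d\ge D$ and $M_r\lambda$ is non-decreasing in $r$, this forces $\lim_{r\to0}M_r\lambda(y)=0$ for $\lambda$-almost every $y$.

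Let $\cE^{(s)}(\mu)$ be defined by (\ref{energy}) with the supremum restricted to $\rho\le s$. At $w=(t,y)$, this supremum is at most $r^{-d}M_s\lambda(y)$. By dominated convergence, $\cE^{(s)}(\mu)\to0$ as $s\to0$. Choose $\infty=s_0>s_1>s_2>\dots$ tending to $0$, with $\cE^{(s_j)}(\mu)\le2^{-j}$ for $j\ge1$. Set $\tilde g(\rho)=2^{-j}g(\rho)$ for $s_{j+1}<\rho\le s_j$. Then $\tilde g$ is a gauge, $\tilde g/g\to0$ at $0$, and
$$\cE_{\tilde g,\varphi}(\mu)\le\sum_{j\ge0}2^{j\beta}\,\cE^{(s_j)}(\mu)<\infty .$$
By Theorem \ref{main}, $\bN_x(\cH_{\tilde g}(\Rg_A)>0)>0$. Finally, a set on which $\cH_g$ is $\sigma$-finite is $\cH_{\tilde g}$-null. \qed

\subsection{Proof of Corollary \ref{tests}.}

Let $\lambda$ be a probability measure on a fixed cube of $\bR^k$ and let $\rho\le1$. Cut the cube into at most $C\rho^{-k}$ half-open cubes $Q$ of side $\rho$. By H\"older's inequality,
$$\int\lambda(B(y,\rho))^\beta\,\lambda(dy)\ge\sum_Q\lambda(Q)^\gamma\ge c\,\rho^{k\beta}.$$
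Therefore, for $r\le1$,
\begin{equation}\label{lebesgue}
\int(M_r\lambda)^\beta\,d\lambda\ge c\,\sup_{\rho\le r}\Big(\frac{\rho^k}{g(\rho)}\Big)^\beta=c\,\Big(\frac{r^k}{g_k(r)}\Big)^\beta .
\end{equation}
For the normalised Lebesgue measure on the cube, the reverse inequality holds up to a constant.

Take $k=d$. By Theorem \ref{product} (i), applied to countably many cubes $F$, and to countably many intervals $E$ in the case of the range, $\bN_x(\cH_g(\Sigma)>0)>0$ if and only if (\ref{test}) holds.

For (ii), take $\varphi(t,y')=t$ and $A=E\times\{y\}$, where $E$ is a compact interval. The energy of $\lambda\otimes\delta_y$ is $\int_0^1r^{1-d\beta}\int(M_{r^2}\lambda)^\beta d\lambda\,dr$. So (ii) follows from Theorem \ref{main}, from (\ref{lebesgue}) with $k=1$, and from the change of variable $s=r^2$.

It remains to prove the almost everywhere statements in (i). Assume (\ref{test}), and take $x=0$. Recall that the class of $\cH_g$-null sets is invariant under translations and dilations.

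For the support, set $q(t)=\bN_0(\cH_g(S_t)>0)>0$. Scaling gives $q(t)=t^{-1/\beta}q(1)$. The branching property at level $1$ gives
$$q(2)=\bN_0\big(1-e^{-q(1)\mass{X_1}}\big)=\big(\beta+q(1)^{-\beta}\big)^{-1/\beta}.$$
Hence $q(1)^{-\beta}=\beta$, and $q(t)=\bN_0(S_t\ne\emptyset)$ by (\ref{height}).

For the range, scaling shows that the positive quantity $\bN_0(\cH_g(\Rg)>0)$ is infinite. By the branching property, for every $t>0$ and $\bN_0$-a.e.\ on $\{\Gamma>t\}$, some subtree above level $t$ has a range of positive $\cH_g$-measure. Letting $t\to0$, we get $\cH_g(\Rg)>0$, $\bN_0$-a.e.

Finally, if $d\ge D$, Theorem \ref{noexact} provides a gauge $\tilde g$ with $\tilde g/g\to0$ and $\bN_0(\cH_{\tilde g}(\Sigma)>0)>0$. The preceding argument, applied to $\tilde g$, shows that $\cH_{\tilde g}(\Sigma)>0$ almost everywhere on $\{\Sigma\neq\emptyset\}$. So $\cH_g$ is not $\sigma$-finite on $\Sigma$. \qed

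\end{document}
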